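\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hdisc}{Hdisc}
\DeclareMathOperator{\absconv}{absconv}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Discrepancy, localization and subexponential processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60G15, 60D05}
\keywords{Discrepancy, local Rademacher averages, small-ball probabilities}

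\begin{document}

\begin{abstract}
We bound the discrepancy of a random coordinate projection of a function class from above and below by fixed points of local Rademacher averages, assuming that the convex hull of the class is subexponential. As a consequence, the hereditary discrepancy of a sample of size $k$ is $o(\sqrt k)$ if and only if the symmetrized empirical process on that hull is equicontinuous at the scale $k^{-1/2}$. This replaces Mendelson's sufficient condition by a characterization, and leads to a negative answer to his question on the necessity of pregaussianity. For Gaussian vectors in an arbitrary norm we determine the discrepancy up to absolute constants, for every sample size.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a class of functions on a probability space $(\Omega,\mu)$ and let $\sigma=(X_1,\dots,X_k)$ be distributed according to $\mu^k$. Much of what a sample reveals about $F$ is encoded in the random set
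\[
P_\sigma F=\{(f(X_i))_{i=1}^k: f\in F\}\subset\R^k .
\]
Empirical Processes theory usually measures this set by averaging $\sup_{f\in F}|\sum_i\eps_if(X_i)|$ over independent random signs $(\eps_i)$. For a nontrivial class the result is at least of order $\sqrt k$. Here we ask how much is gained by choosing the best signs.

\begin{Definition}
For $T\subset\R^k$, and with $P_I$ the projection onto the coordinates in $I$, set
\[
\disc(T)=\min_{x\in\{-1,1\}^k}\sup_{t\in T}|\langle x,t\rangle|,
\qquad
\Hdisc(T)=\max_{I\subset\{1,\dots,k\}}\disc(P_IT).
\]
We write $\cD_k=\E\disc(P_\sigma F)$ and $\cH_k=\E\Hdisc(P_\sigma F)$.
\end{Definition}

Mendelson \cite[Theorem A]{M11} proved that $\Hdisc(P_\sigma F)/\sqrt k\to0$ in probability when $F$ is a subgaussian class of mean zero functions that is pregaussian, that is, when it indexes a continuous Gaussian process. His estimate has the leading term $\sqrt k\,\gamma_{2,s}(F,L_2)$, where $\gamma_{2,s}$ is the tail of Talagrand's chaining functional and $s\sim\log_2\log_2k$. For classes with a subgaussian convex hull he also proved a partial converse under an entropy condition \cite[Theorem 6.1]{M11}. He left open whether that condition can be replaced by the failure of pregaussianity.

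We will show that the problem is governed by a different parameter. Discrepancy does not change when $F$ is replaced by $K=\absconv(F)$, the convex hull of $F\cup-F$. Throughout, $\|f\|=\|f\|_{L_1(\mu)}$ and $K_r=\{f\in K:\|f\|\le r\}$.

\begin{Definition}
The class $F$ is \emph{$L$-subexponential} if $\|f\|_{\psi_1}\le L\|f\|$ for every $f\in K$. Its local Rademacher averages and their fixed points are
\[
\varphi_k(r)=\E\sup_{f\in K_r}\sum_{i=1}^k\eps_if(X_i),
\qquad
r_k=\inf\Bigl\{r>0:\varphi_k(r)\le \frac{kr}{16}\Bigr\}.
\]
\end{Definition}

A class with a subgaussian convex hull is subexponential. By Borell's lemma \cite{Bor}, so is any class of linear functionals under a log-concave measure. Fixed points like $r_k$ are familiar from Learning Theory \cite{BBM,M15}. Our main result is that they control discrepancy from both sides.

\begin{Main}\label{A}
For every $L$ there are a constant $C$ and an integer $M$ for which the following holds. If $F$ is $L$-subexponential, then for every $k$,
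\[
\frac{k\,r_{Mk}}{64}\ \le\ \cD_k\ \le\ C\sum_{m=1}^kr_m
\qquad\text{and}\qquad
\cH_k\ \le\ C\sum_{m=1}^kr_m\log^2\Bigl(\frac{ek}{m}\Bigr).
\]
\end{Main}

If $(r_k)$ decays no faster than $k^{-\beta}$ for some $\beta<1$, in the sense of Corollary \ref{cor:rates}, then $\cD_k$ and $\cH_k$ are both equivalent to $kr_k$. For instance, for an ellipsoid with semiaxes $j^{-\beta}$, $1/2<\beta<1$, in high dimension, both are of order $k^{1-\beta}$. The estimate in \cite{M11} gives only $\sqrt k(\log k)^{1/2-\beta}$ there. Note also that our lower bound concerns the discrepancy of the whole sample, and not only that of its worst subset.

At the scale $\sqrt k$ no regularity of $(r_k)$ is needed.

\begin{Main}\label{B}
Let $F$ be $L$-subexponential and bounded in $L_1(\mu)$. The following are equivalent.
\begin{enumerate}
\item $\Hdisc(P_\sigma F)/\sqrt k\to0$ in probability.
\item $\cH_k=o(\sqrt k)$.
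\item $\cD_k=o(\sqrt k)$.
\item $\displaystyle\lim_{k\to\infty}\frac1{\sqrt k}\,\E\sup\Bigl\{\Bigl|\sum_{i=1}^k\eps_if(X_i)\Bigr|: f\in K,\ \|f\|_{L_2}\le k^{-1/2}\Bigr\}=0$.
\end{enumerate}
\end{Main}

The uniform central limit theorem requires the limit in (4) to vanish for every sequence of radii tending to zero. Discrepancy sees only the radii $k^{-1/2}$. The difference is real: we construct a subgaussian class that satisfies (1) and indexes a bounded, discontinuous Gaussian process (Theorem \ref{thm:example}). This answers Mendelson's question in the negative. It also shows that no condition on the $L_2$ geometry of $F$ alone can characterize (1).

The upper bound in \cite{M11} assumes subgaussian tails only on $F$ and $F-F$, rather than on the convex hull. To cover that situation we give a short separate proof that $\cH_k=o(\sqrt k)$ for every Donsker class of mean zero functions (Theorem \ref{thm:donsker}). Thus the subgaussian hypothesis in \cite[Theorem A]{M11} is needed only to ensure the Donsker property.

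One would like a formula that is exact for every $k$, without a sum over smaller sample sizes. Parity prevents $kr_k$ from being such a formula: if $F$ consists of one symmetric sign, then $r_k=0$ for $k\ge256$, while $\cD_k=1$ for odd $k$. For Gaussian samples an exact formula does exist. Set
\[
q_k=\inf\Bigl\{q\ge0:\Pr\Bigl(\sup_{f\in F}|f(X_1)|\le q\Bigr)\ge2^{-k}\Bigr\}.
\]

\begin{Main}\label{C}
For every $0<\delta<1$ there is a constant $C$, depending only on $\delta$, for which the following holds. If $(f(X_1))_{f\in F}$ is a centered, almost surely bounded Gaussian process, then for every $k$, with probability at least $1-\delta$,
\[
C^{-1}\sqrt k\,q_k\le\disc(P_\sigma F)\le C\sqrt k\,q_k .
\]
\end{Main}

In other words, the first moment threshold is correct, up to a constant, for Gaussian vectors in any norm. Results of this kind, some with sharp constants, are known on the real line \cite{KKLO}, in $\ell_\infty^n$ \cite{TMR} and for the operator norm \cite{KOWZ,Mai}. The small-ball probabilities that define $q_k$ were recently described in metric terms by Mourtada \cite{Mou}.

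For deterministic vectors, strong upper bounds follow from partial colouring \cite{Gia}, from Banaszczyk's theorem \cite{Ban} and from the recent solution of the Koml\'os conjecture \cite{GFL}. Hereditary discrepancy in any norm is determined up to a logarithmic factor by volumes of coordinate sections \cite{DNTT}. A logarithmic loss is too large to decide (1), and those volumes do not bound the discrepancy of the whole sample from below. We do not use any of these results.

The upper bounds in Theorem \ref{A} rest on splitting the sample into random batches of geometrically decreasing size. Each batch cancels the rounding error of its predecessor with fractional coefficients and is then rounded at random. By duality, what remains is a Rademacher average offset by an $\ell_1$ norm. Quadratic offsets of this type appear in \cite{LRS}, and fresh vectors are used to cancel an accumulated error in \cite{TMR,Lei}.

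The lower bound has two ingredients. A function selected by part of the sample is small on the rest, so the rest cannot cancel it. Moreover, averaging a maximizer over most of the sample shrinks its norm faster than it reduces its correlation with the remaining signs. Theorem \ref{C} is proved by the second moment method, as in \cite{KKLO,TMR}, with the B-theorem of \cite{CFM} replacing explicit density computations.

For non-Gaussian measures we do not determine the exact order of $\cD_k$ when $(r_k)$ is irregular or decays like $1/k$ or faster. We also do not claim that the logarithmic weights in Theorem \ref{A} are optimal.

Section \ref{sec:pre} fixes notation. Section \ref{sec:signs} treats arbitrary subsets of $\R^n$, and Section \ref{sec:dec} contains a structural result for subexponential classes. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.

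\section{Preliminaries}\label{sec:pre}

The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated. We write $a\lesssim b$ if $a\le C(L)b$, and $a\sim b$ if $a\lesssim b\lesssim a$.

The norm $\|f\|_{\psi_1}$ is the infimum of $a>0$ with $\E\exp(|f|/a)\le2$. If $F$ is $L$-subexponential, then $L\ge1$ and every nonzero multiple $f$ of an element of $K$ satisfies
\begin{equation}\label{eq:psi}
\E\exp\Bigl(\frac{|f|}{L\|f\|}\Bigr)\le2,
\qquad
\|f\|\le\|f\|_{L_2}\le\sqrt2L\|f\|.
\end{equation}

To avoid measurability issues, $F$ is countable. A set of linear functionals on $\R^n$ may be replaced by a countable dense subset. Along an increasing sequence of finite classes that exhausts $F$, the quantities $\disc(P_\sigma F)$, $\Hdisc(P_\sigma F)$ and $\varphi_k(r)$ converge from below. Hence, in proving the upper bounds of Theorem \ref{A} and inequality \eqref{eq:lower} below, we may assume that $F$ is finite and that $K\neq\{0\}$. The sets $K_r$ are then compact and finite dimensional, and maximizers may be chosen measurably.

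By convexity, $\varphi_k(r)$ is nondecreasing in $k$ and $r$, while $\varphi_k(r)/(kr)$ is nonincreasing in both. Therefore $(r_k)$ is nonincreasing, and for $r>0$,
\begin{equation}\label{eq:fixed}
\varphi_k(r)\le kr/16\quad\text{if and only if}\quad r\ge r_k .
\end{equation}
Since $\sup_{f\in K_r}\|f\|\le\varphi_1(r)\le\E\sup_{f\in F}|f(X_1)|$, we also have
\begin{equation}\label{eq:r1}
\sup_{f\in K}\|f\|\le r_1\le16\,\E\sup_{f\in F}|f(X_1)|.
\end{equation}
Finally, the symmetrization and contraction inequalities \cite[Chapters 4 and 6]{LT} give, for either choice of sign,
\begin{equation}\label{eq:sym}
\E\sup_{f\in K_r}\pm\Bigl(\sum_{i=1}^m|f(X_i)|-m\|f\|\Bigr)\le2\varphi_m(r).
\end{equation}

\section{Choosing signs for a subset of $\R^n$}\label{sec:signs}

Let $(\ell_i)$ be independent, with $\Pr(\ell_i=j)=2^{-j}$ for $j\ge1$, and independent of the signs $(\eps_i)$. For $a\in\R$ put
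\[
\xi_i^j(a)=2\eps_ia\,\one_{\{\ell_i=j\}}-|a|\,\one_{\{\ell_i=j+1\}},
\qquad
\chi_i^j=\one_{\{\ell_i\in\{j,j+1\}\}}.
\]
We will use repeatedly that
\begin{equation}\label{eq:xi}
|\xi_i^j(a)-\xi_i^j(b)|\le2\chi_i^j|a-b|,
\qquad
\E\xi_i^j(a)=-2^{-j-1}|a|,
\qquad
\E\chi_i^j=3\cdot2^{-j-1}.
\end{equation}

\begin{Theorem}\label{thm:batch}
If $T\subset\R^n$ is compact, convex and symmetric, then
\[
\disc(T)\le\sum_{j=1}^\infty\E\sup_{t\in T}\sum_{i=1}^n\xi_i^j(t_i).
\]
\end{Theorem}

\begin{proof}
Write $\|x\|_T=\sup_{t\in T}\langle x,t\rangle$ and condition on the batches $B_j=\{i:\ell_i=j\}$. We construct vectors $y^j\in[-1,1]^{B_j}$ and $x^j\in\{-1,1\}^{B_j}$, extended by zero outside $B_j$, starting from $y^1=0$.

Given $y^j$, let $x^j$ have independent coordinates and mean $y^j$, and put $z^j=x^j-y^j$. Then choose $y^{j+1}$ to minimize $\|z^j+y^{j+1}\|_T$. By the minimax theorem,
\[
\|z^j+y^{j+1}\|_T=\sup_{t\in T}\Bigl(\langle z^j,t\rangle-\sum_{i\in B_{j+1}}|t_i|\Bigr).
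\]
The right-hand side is a convex function of $z^j$. Given $y^j$, the coordinates of $z^j$ are independent, centered and bounded by $2$. Replacing them one at a time by $2\eps_i$, $i\in B_j$, can only increase its expectation. Hence
\[
\E\|z^j+y^{j+1}\|_T\le\E\sup_{t\in T}\sum_i\xi_i^j(t_i).
\]
Only finitely many batches are nonempty, and $\sum_jx^j=\sum_j(z^j+y^{j+1})$ belongs to $\{-1,1\}^n$. The triangle inequality completes the proof.
\end{proof}

The negative drift of $\xi_i^j$ leads to a chaining bound that depends on neither $n$ nor $j$. The stopping rule in its proof is borrowed from chaining with bracketing \cite{Oss}.

\begin{Lemma}\label{lem:chain}
Let $U_t\subset[-b_t,b_t]^n$ satisfy $\log|U_t|\le h2^t$, where $b_t>0$ and $1\le t\le s$. For every $j$,
\[
\E\max_{u\in U_1+\dots+U_s}\sum_{i=1}^n\xi_i^j(u_i)\le Ch\sum_{t=1}^s2^tb_t .
\]
\end{Lemma}

\begin{proof}
Set $\zeta_i(a)=\xi_i^j(a)+\chi_i^j|a|/5$. Then $\E\zeta_i(a)=-\frac25\,2^{-j-1}|a|$ and $|\zeta_i(a)|\le3\chi_i^j|a|$. Since $e^x\le1+x+x^2$ for $|x|\le1$, if $\theta>0$ and $\theta|a|\le1/70$ then
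\[
\E e^{\theta\zeta_i(a)}\le1+2^{-j-1}\theta|a|\bigl(-\tfrac25+27\theta|a|\bigr)\le1 .
\]
By independence and Jensen's inequality, every finite $V\subset[-b,b]^n$ satisfies
\begin{equation}\label{eq:finite}
\E\max_{v\in V}\sum_i\zeta_i(v_i)\le70\,b\log|V| .
\end{equation}

Let $u=u^1+\dots+u^s$ with $u^t\in U_t$. Put $w^t=u^1+\dots+u^t$ and $\beta_t=b_{t+1}+\dots+b_s$, so that $|u_i-w_i^t|\le\beta_t$ and $\beta_s=0$. Let $\tau(i)$ be the first $t\ge1$ with $|w_i^t|\ge10\beta_t$, and define
\[
v_i^t=w_i^t\one_{\{\tau(i)=t\}}.
\]
For $t=\tau(i)$ we have $|u_i-v_i^t|\le|v_i^t|/10$. By \eqref{eq:xi}, and because $\zeta_i(0)=0$,
\[
\xi_i^j(u_i)\le\sum_{t=1}^s\zeta_i(v_i^t).
\]
The minimality of $\tau(i)$ gives $|v_i^t|\le10\beta_{t-1}+b_t\le11\beta_{t-1}$. The vector $v^t$ is determined by $u^1,\dots,u^t$, so it takes at most $\exp(h2^{t+1})$ values. Apply \eqref{eq:finite} for each $t$, and note that $\sum_t2^t\beta_{t-1}\le2\sum_t2^tb_t$.
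\end{proof}

\section{A decomposition theorem for subexponential classes}\label{sec:dec}

In this section $F$ is finite. We first convert the fixed points into entropy estimates, using a lower isometry argument of the kind found in \cite{M15}.

\begin{Lemma}\label{lem:pack}
Let $\delta>0$ and $\delta\ge r_m$. With probability at least $3/4$,
\begin{equation}\label{eq:iso}
\sum_{i=1}^m|f(X_i)|\ge\frac m2\|f\|
\qquad\text{for every $f\in K$ with $\|f\|\ge\delta$.}
\end{equation}
Moreover, every $2\delta$-separated set $H\subset K_R$ satisfies $|H|\le2(1+8R/\delta)^m$.
\end{Lemma}

\begin{proof}
By \eqref{eq:fixed} and \eqref{eq:sym}, the nonnegative variable $\sup_{f\in K_\delta}(m\|f\|-\sum_i|f(X_i)|)$ has mean at most $m\delta/8$. It is therefore at most $m\delta/2$ with probability at least $3/4$. This gives \eqref{eq:iso} when $\|f\|=\delta$, and the general case follows by scaling.

Each $f\in H$ satisfies $\sum_i|f(X_i)|\le4mR$ with probability at least $3/4$. Thus, with probability at least $1/2$, at least half of $H$ does so. Fix a sample for which both this and \eqref{eq:iso} hold. Applying \eqref{eq:iso} to the functions $(f-g)/2$, we obtain at least $|H|/2$ points that are $m\delta$-separated in a ball of $\ell_1^m$ of radius $4mR$. A comparison of volumes gives the claim.
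\end{proof}

Since $(r_m)$ may drop abruptly, we regularize it by setting
\[
\rho_0=r_1,\qquad\rho_s=\max\{r_{2^s},\rho_{s-1}/4\}.
\]
Then $\rho_s\le\rho_{s-1}\le4\rho_s$ and $\rho_s\le\sum_{t\le s}4^{t-s}r_{2^t}$. Changing the order of summation and using the monotonicity of $(r_m)$, for $a\ge0$,
\begin{equation}\label{eq:sum}
\sum_{s:\,2^s\le k}2^s\rho_s\log^a(ek/2^s)\le4\sum_{m=1}^kr_m\log^a(ek/m).
\end{equation}

The next theorem splits a coordinate projection of $K$ into three parts. They are a chain with bounded links, the peaks of those links, and a remainder that is small on a random batch.

\begin{Theorem}\label{thm:dec}
Let $F$ be $L$-subexponential. There are sets $H_s\subset K$, with $H_0=\{0\}$ and $\log|H_s|\le C2^s$, and maps $\pi_s:K\to H_s$, with $\|f-\pi_sf\|\le4\rho_s$, for which the following holds for every $k$.
\begin{enumerate}
\item If $2\le2^s\le k$ and $b_s=20L\rho_s\log(ek/2^s)$, then
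\[
S_s=\sup_{f\in K}\sum_{i=1}^k\bigl(|(\pi_sf-\pi_{s-1}f)(X_i)|-b_s\bigr)_+
\quad\text{satisfies}\quad \E S_s\lesssim2^s\rho_s .
\]
\item For $j\ge1$ and $s\ge0$, with $(\ell_i)$ independent of the sample,
\[
R_{j,s}=\sup_{f\in K}\sum_{i=1}^k\chi_i^j|(f-\pi_sf)(X_i)|
\quad\text{satisfies}\quad
\E R_{j,s}\le10\rho_s\bigl(k2^{-j}+2^s\one_{\{s\ge1\}}\bigr).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:r1} we may take $\pi_0=0$. For $s\ge1$ let $H_s$ be a maximal $4\rho_s$-separated subset of $K$, and let $\pi_s$ be a nearest point map.

Fix $g\in H_{s-1}$. The functions $(f-g)/2$, for $f\in H_s$ with $\pi_{s-1}f=g$, lie in $K_{8\rho_s}$ and are $2\rho_s$-separated. By Lemma \ref{lem:pack}, $|H_s|\le2\cdot65^{2^s}|H_{s-1}|$. Hence $\log|H_s|\le C2^s$.

For (1), there are at most $\exp(C2^s)$ links $u=\pi_sf-\pi_{s-1}f$. Each has $\psi_1$ norm at most $a=20L\rho_s$, and so
\[
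\E\exp\bigl((|u(X_1)|-b_s)_+/a\bigr)\le1+2e^{-b_s/a}\le1+2^s/k .
\]
By independence, $\E\exp(S_s/a)\le\exp(C2^s)$. Jensen's inequality gives (1).

For (2), note that $(f-\pi_sf)/2\in K_{2\rho_s}$. By \eqref{eq:fixed} and \eqref{eq:sym},
\[
\E\sup_{f\in K}\sum_{i=1}^{2^s}|(f-\pi_sf)(X_i)|\le5\cdot2^s\rho_s .
\]
Condition on the $N=\sum_i\chi_i^j$ selected indices and divide them into groups of size at most $2^s$. This gives $\E R_{j,s}\le5\cdot2^s\rho_s\,\E\lceil N/2^s\rceil$. Finally, $\E N\le2k2^{-j}$, and $\lceil N/2^s\rceil=N$ when $s=0$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

\subsection{The upper bounds}
Let $F$ be finite and put $J=\lfloor\log_2k\rfloor$.

We begin with the hereditary discrepancy. Fix the sample, a set $I\subset\{1,\dots,k\}$ and an integer $j\ge1$, and let $s=(J-j)_+$. Write
\[
f=\sum_{t=1}^s(\pi_tf-\pi_{t-1}f)+(f-\pi_sf).
\]
Truncate the values of the $t$th link on $I$ to the interval $[-b_t,b_t]$. The truncated vectors form a set $U_t$ with $\log|U_t|\le C2^t$. By Lemma \ref{lem:chain} and the Lipschitz bound in \eqref{eq:xi},
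\[
\E_{\ell,\eps}\sup_{f\in K}\sum_{i\in I}\xi_i^j(f(X_i))
\le C\sum_{t=1}^s2^tb_t+2\sum_{t=1}^sS_t+2\,\E_\ell R_{j,s}.
\]
The right-hand side does not depend on $I$. By Theorem \ref{thm:batch}, its sum over $j$ bounds $\Hdisc(P_\sigma F)$.

Now take the expectation over the sample and apply Theorem \ref{thm:dec}. The terms with $j\ge J$ contribute at most $C\rho_0$. For $j<J$ we have $k2^{-j}\le2^{s+1}$. Therefore
\[
\cH_k\lesssim\rho_0+\sum_{s=1}^{J}\sum_{t=1}^s2^t\rho_t\log(ek/2^t)
\lesssim\sum_{t=0}^J2^t\rho_t\log^2(ek/2^t),
\]
and \eqref{eq:sum} gives the bound on $\cH_k$.

For $\cD_k$ we may also average over the sample when estimating the drift. Fix $j$ and a nonzero $u\in K$, and let $Y=\xi_1^j(u(X_1))/\|u\|$. Then $\E Y=-2^{-j-1}$. By \eqref{eq:psi} and \eqref{eq:xi}, $\E Y^2e^{\theta|Y|}\le CL^22^{-j}$ for $0<\theta\le1/(4L)$. Taking $\theta=c/L^2$ and using $e^x\le1+x+x^2e^{|x|}$, we obtain
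\[
\E e^{\theta Y}\le\exp(-\theta2^{-j-2}).
\]
Since $y_+\le e^{\theta y}/\theta$ and $\|u\|\le\rho_0$,
\[
\E\Bigl(\sum_{i=1}^k\xi_i^j(u(X_i))\Bigr)_+\le\frac{\rho_0}{\theta}\exp(-\theta k2^{-j-2}).
\]

This time let $s=(J-j-j_0)_+$. Here $j_0=j_0(L)$ is a positive integer, large enough that $\log|H_s|\le\theta k2^{-j-3}$ whenever $s\ge1$. Write $f=\pi_sf+(f-\pi_sf)$ and sum the last estimate over $u\in H_s$. Recalling that $H_0=\{0\}$,
\[
\E\sup_{f\in K}\sum_{i=1}^k\xi_i^j(f(X_i))
\le\one_{\{s\ge1\}}\frac{\rho_0}{\theta}\exp(-\theta k2^{-j-3})+2\,\E R_{j,s}.
\]
The sum over $j$ of the first terms is $\lesssim\rho_0$. By Theorem \ref{thm:dec}, the sum of the second terms is $\lesssim\sum_{s=0}^J2^s\rho_s$. Theorem \ref{thm:batch} and \eqref{eq:sum} give the bound on $\cD_k$.

\subsection{The lower bound}
We continue to assume that $F$ is finite, and set $\lambda=L\log(768L)$.

\begin{Lemma}\label{lem:cancel}
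For every $m$ and every $r>0$,
\[
\E\sup_{f\in K_r}\Bigl(\sum_{i=1}^m\eps_if(X_i)-2\lambda m\|f\|\Bigr)\le2\cD_m+\frac r{64}.
\]
\end{Lemma}

\begin{proof}
For $y\in\{-1,0,1\}^m$ let
\[
A_y=\max_{f\in K_r}\Bigl(\sum_{i=1}^my_if(X_i)-\lambda m\|f\|\Bigr).
\]
Choose a maximizer $f_y$ that depends only on the points $X_i$ with $y_i\ne0$, and put
\[
E_y=\Bigl(\sum_{i:\,y_i=0}|f_y(X_i)|-\lambda m\|f_y\|\Bigr)_+,
\qquad E=\sum_yE_y .
\]
The points in this sum are independent of $f_y$. By \eqref{eq:psi} and the inequality $t_+\le e^t$, we have $\E E_y\le Lr2^me^{-\lambda m/L}$. Hence
\[
\E E\le Lr(6e^{-\lambda/L})^m\le r/128 .
\]

Let $x\in\{-1,1\}^m$ attain the discrepancy $D$ of the sample. If $y$ agrees on its support with $x$, or agrees there with $-x$, then
\[
D\ge\Bigl|\sum_ix_if_y(X_i)\Bigr|
\ge\sum_iy_if_y(X_i)-\sum_{i:\,y_i=0}|f_y(X_i)|\ge A_y-E .
\]
Every $\eps\in\{-1,1\}^m$ is a sum $y+y'$ of two such vectors, namely its restrictions to $\{i:\eps_i=x_i\}$ and $\{i:\eps_i=-x_i\}$. The supremum in the lemma is therefore at most $A_y+A_{y'}\le2D+2E$.
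\end{proof}

The coefficient $2\lambda$ is large, whereas $r_k$ is defined by a small one. Passing to a larger sample removes this gap.

\begin{Lemma}
For all positive integers $M,m$ and every $r>0$,
\begin{equation}\label{eq:lower}
\varphi_{Mm}(r)\le2M\cD_m+\frac{Mr}{64}+3\lambda L\sqrt M\,mr .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f^*\in K_r$ maximize $\sum_{i\le Mm}\eps_if(X_i)$. Replacing $f^*(\eps)$ by $(f^*(\eps)-f^*(-\eps))/2$, which is also a maximizer, we may assume that $\E f^*=0$.

Divide the indices into blocks $I_1,\dots,I_M$ of size $m$, and set
\[
g_b=\E\bigl[f^*\mid(X_i,\eps_i)_{i\in I_b}\bigr]\in K_r .
\]
These are the orthogonal projections of the $L_2(\mu)$-valued variable $f^*$ onto mutually orthogonal subspaces, the centered functions of the individual blocks. Bessel's inequality and \eqref{eq:psi} give $\sum_b\E\|g_b\|_{L_2}^2\le2L^2r^2$. Consequently
\[
\sum_{b=1}^M\E\|g_b\|\le\sqrt{2M}\,Lr .
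\]
By conditioning on each block and then applying Lemma \ref{lem:cancel},
\[
\varphi_{Mm}(r)=\sum_{b=1}^M\E\sum_{i\in I_b}\eps_ig_b(X_i)
\le\sum_{b=1}^M\Bigl(2\cD_m+\frac r{64}+2\lambda m\,\E\|g_b\|\Bigr),
\]
which proves \eqref{eq:lower}.
\end{proof}

As noted in Section \ref{sec:pre}, \eqref{eq:lower} extends to countable classes. Choose $M\ge(192\lambda L)^2$. If $0<r<r_{Mk}$, then
\[
\frac{Mkr}{16}<\varphi_{Mk}(r)\le2M\cD_k+\frac{Mkr}{32}.
\]
Thus $\cD_k\ge kr/64$, and the proof of Theorem \ref{A} is complete. \qed

\subsection{Rates}

\begin{Corollary}\label{cor:rates}
If $F$ is $L$-subexponential, then
\[
\max_{m\le k}mr_m\lesssim\cH_k\lesssim\log^3(ek)\max_{m\le k}mr_m .
\]
Suppose in addition that $r_m\le A(n/m)^\beta r_n$ for all $m\le n\le Mk$, where $0\le\beta<1$. Then $\cD_k\sim\cH_k\sim kr_k$, with constants depending only on $L$, $A$ and $\beta$.
\end{Corollary}

\begin{proof}
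We have $\cH_k\ge\cD_m\ge mr_{Mm}/64$ for $m\le k$, and $\cH_k\ge r_1/16$ by \eqref{eq:r1}. Since $(r_m)$ is nonincreasing, these give the first lower bound. The remaining claims follow by evaluating the sums in Theorem \ref{A}.
\end{proof}

\begin{Remark}
Recall that $\gamma_{2,s}(T)=\inf\sup_{f\in T}\sum_{t\ge s}2^{t/2}d_{L_2}(f,T_t)$, the infimum being over sets $T_t\subset T$ with $|T_0|=1$ and $|T_t|\le2^{2^t}$. Suppose that $K$ is subgaussian, and let constants depend on the subgaussian constant. By generic chaining and the majorizing measures theorem \cite{Tal}, $\varphi_m(r)$ is at most a constant times $\sqrt m$ times the Gaussian width of $K_r$ in $L_2$.

That width is $\lesssim2^{s/2}r+\gamma_{2,s}(K)$, by starting the chain at level $s$. It is also $\lesssim(2^{2^s})^{1/2}r+\gamma_{2,s}(F)$, by projecting onto the span of $T_s\subset F$ and onto its orthogonal complement. Hence
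\[
\sqrt m\,r_m\lesssim\gamma_{2,s}(F)\ \text{ if }2^{2^s}\le cm,
\qquad
\sqrt m\,r_m\lesssim\gamma_{2,s}(K)\ \text{ if }2^s\le cm .
\]
The first estimate involves the index $\log_2\log_2m$ used in \cite{M11}. The second shows that for convex classes it can be raised to $\log_2m$.
\end{Remark}

\begin{Remark}
Let $\mu$ be isotropic on $\R^n$, and either subgaussian or log-concave. Let $K$ be the ellipsoid with semiaxes $j^{-\beta}$, $1/2<\beta<1$. By the Cauchy--Schwarz inequality,
\[
\varphi_m(r)\lesssim\Bigl(m\sum_j\min\{r^2,j^{-2\beta}\}\Bigr)^{1/2},
\]
and so $r_m\le C(L,\beta)m^{-\beta}$. If $m<n$, some $f\in K$ with $\|f\|_{L_2}=(m+1)^{-\beta}$ vanishes on $X_1,\dots,X_m$. Thus \eqref{eq:iso} forces $r_m\gtrsim m^{-\beta}$. For $n>Mk$, both $\cD_k$ and $\cH_k$ are therefore of order $k^{1-\beta}$.
\end{Remark}

\section{Equivalence at the scale $\sqrt k$}\label{sec:B}

\subsection{Proof of Theorem \ref{B}}
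By \eqref{eq:psi} and scaling, (4) is equivalent to $\varphi_k(k^{-1/2})=o(\sqrt k)$. Clearly (2) implies (1) and (3).

\emph{(3) implies (4).} Apply \eqref{eq:lower} with $m=\lceil k/M\rceil$ and $r=k^{-1/2}$. It gives
\[
\limsup_{k\to\infty}\frac{\varphi_k(k^{-1/2})}{\sqrt k}\le\frac{3\lambda L}{\sqrt M},
\]
and $M$ is arbitrary.

\emph{(4) implies (2).} Some local average is finite and $F$ is bounded in $L_1$, so $\E\sup_{f\in F}|f(X_1)|<\infty$. Hence $r_1<\infty$. For $0<\delta<1$ and large $k$,
\[
\varphi_k(\delta k^{-1/2})\le\varphi_k(k^{-1/2})\le\delta\sqrt k/16 .
\]
Thus $r_k=o(k^{-1/2})$, and Theorem \ref{A} gives $\cH_k=o(\sqrt k)$.

\emph{(1) implies (2).} We use the stopping time argument of Hoffmann-J{\o}rgensen (see \cite[Chapter 6]{LT}). Put $h=\Hdisc(P_\sigma F)$, $W_i=\sup_{f\in F}|f(X_i)|$ and $W=\max_{i\le k}W_i$.

Since $W\le h$, (1) implies that $t^2\Pr(W_1>t)\to0$ as $t\to\infty$. Integrating the bound $\Pr(W>t)\le k\Pr(W_1>t)$ over $t\ge\delta\sqrt k$, for arbitrary $\delta>0$, shows that $\E W=o(\sqrt k)$.

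Hereditary discrepancy is a monotone and subadditive function of the index set. Stop at the first $i$ for which the hereditary discrepancy of $X_1,\dots,X_i$ exceeds $t$. The later points are independent of this event, so
\[
\Pr(h>3t)\le\Pr(h>t)^2+\Pr(W>t).
\]
If $\Pr(h>t_0)\le1/6$, integration over $0<t<A$ gives
\[
\tfrac13\,\E\min\{h,3A\}\le t_0+\tfrac16\,\E\min\{h,3A\}+\E W .
\]
Letting $A\to\infty$, we get $\E h\le6(t_0+\E W)$. By (1) we may take $t_0=o(\sqrt k)$. \qed

\subsection{Pregaussianity is not necessary}

\begin{Theorem}\label{thm:example}
There is a class $F$ of mean zero functions in the unit ball of $L_2(\mu)$ with the following properties. Its linear span is subgaussian, its canonical Gaussian process is bounded but not continuous, and $\cH_k=o(\sqrt k)$.

Moreover, there is a class of jointly Gaussian functions, isometric to $F$ in $L_2$, whose discrepancy is almost surely at least $c\sqrt k$ for every $k$.
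\end{Theorem}

\begin{proof}
Let $\mu$ be the uniform product measure on $\{-1,1\}^{\mathbb N}$, with coordinate functions $\omega_j$. Their span is subgaussian. Put $N_1=3$ and $N_{t+1}=\lceil\exp(N_t^4)\rceil$, and choose disjoint sets $\Lambda_t\subset\mathbb N$ with $|\Lambda_t|=N_t$. Define
\[
E_t=\Bigl\{\frac{\pm\omega_j}{\sqrt{\log N_t}}:j\in\Lambda_t\Bigr\},
\qquad
F_p=2^{-p}\sum_{2^p\le t<2^{p+1}}E_t,
\qquad
F=\bigcup_{p\ge0}F_p,
\]
where the sum is a Minkowski sum.

The Gaussian process $G$ is obtained by replacing each $\omega_j$ by a standard Gaussian variable. The expected supremum of $G$ over $E_t$ lies between two absolute constants, and hence so does its expected supremum over $F_p$. Every function in $F_p$ has $L_2$ norm at most $2^{-p/2}$. By Gaussian concentration and the Borel--Cantelli lemma, almost surely
\[
c\le\sup_{f\in F_p}G_f\le C\qquad\text{for all large }p .
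\]
The sets $F_p$ are finite and symmetric, and their diameters tend to zero. Thus $G$ is bounded but not uniformly continuous.

If $\mu$ is replaced by the standard Gaussian product measure, each of the $2^k$ signed sums is distributed as $\sqrt k\,G$. Its supremum is then almost surely at least $c\sqrt k$, which proves the last assertion.

It remains to verify (4) for the original measure. Put $a_t=2^{-p}$ for $2^p\le t<2^{p+1}$. If $f\in K$ and $\|f\|_{L_2}\le k^{-1/2}$, then $f=\sum_tf_t$, where $f_t\in a_t\absconv(E_t)$. By orthogonality, $\|f_t\|_{L_2}\le k^{-1/2}$. The expression in (4) is therefore at most
\[
\sum_t\min\Bigl\{\sqrt{\frac k{\log N_t}},\ Ca_t,\ \sqrt{\frac{N_t}k}\Bigr\}.
\]
The three bounds come, respectively, from the supremum norm, the subgaussian maximal inequality over $E_t$, and the Cauchy--Schwarz inequality in dimension $N_t$.

For $k\ge2$ let $t_0$ be the largest $t$ with $\log N_t\le k^2$. By the first bound, the terms with $t>t_0$ sum to at most $Ck^{-1/2}$. If $t<t_0$ then $N_t\le\sqrt k$, so by the third bound these terms sum to at most $Ck^{-1/4}$. The remaining term is at most $Ca_{t_0}$, which tends to zero. Theorem \ref{B} applies.
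\end{proof}

\subsection{Classes without a tail condition}
Some hypothesis is needed in Theorem \ref{B}. Take $F=\{2^{n/2}\one_{B_n}:n\ge1\}$, where the sets $B_n$ are disjoint and $\mu(B_n)=2^{-n}$. The expression in (4) is at most
\[
k^{-1}\sum_n\min\{\sqrt k,k2^{-n/2}\},
\]
which tends to zero. However, $\max_{i\le k}\sup_{f\in F}|f(X_i)|\ge\sqrt k$ with probability bounded away from zero, so (1) fails.

Equicontinuity at all small scales, on the other hand, is sufficient by itself. The proof uses the classical device of colouring along a matching (see \cite{Mat}).

\begin{Theorem}\label{thm:donsker}
Let $F$ be totally bounded in $L_2(\mu)$ and assume that
\[
\lim_{\delta\to0}\limsup_{k\to\infty}\frac1{\sqrt k}\,
\E\sup_{f,g\in F,\ \|f-g\|_{L_2}\le\delta}\Bigl|\sum_{i=1}^k\eps_i(f-g)(X_i)\Bigr|=0 .
\]
Then $\cH_k=o(\sqrt k)$.
\end{Theorem}

These assumptions hold for every Donsker class of mean zero functions \cite[Section 2.3]{VW}. By generic chaining, they hold under the hypotheses of \cite[Theorem A]{M11}.

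\begin{proof}
Let $H\subset F$ be a finite $\delta$-net in $L_2$, with nearest point map $\pi$. Choose a finite partition of $\Omega$ into cells of positive measure whose conditional expectation operator $Q$ satisfies $\sum_{g\in H}\|g-Qg\|_{L_2}\le\delta$.

Given the sample and a set $I$, pair the indices of $I$ within each cell, leaving at most one unpaired per cell. Give the two members of each pair opposite random signs, and give each unpaired index a random sign, all independently.

The signed sum of $Qf$ is bounded by a constant $C_Q$ that does not depend on $f$, $I$ or $k$. The signed sum of $f-Qf$ is a difference of two Rademacher sums, each over a subset of the sample. By Jensen's inequality,
\[
\cH_k\le C_Q+2\,\E\sup_{f\in F}\Bigl|\sum_{i=1}^k\eps_i(f-Qf)(X_i)\Bigr| .
\]
Now write
\[
f-Qf=(f-\pi f)-Q(f-\pi f)+(\pi f-Q\pi f).
\]
Conditioning on the cells that contain the $X_i$ shows that the Rademacher average of the second term is at most that of the first. The average of the third is at most $\delta\sqrt k$. Divide by $\sqrt k$, let $k\to\infty$, and then let $\delta\to0$.
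\end{proof}

\section{Gaussian samples}\label{sec:C}

We use the B-theorem of Cordero-Erausquin, Fradelizi and Maurey in its diagonal form. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$.

\begin{Theorem}[\cite{CFM}]\label{thm:B}
If $A\subset\R^n$ is convex and symmetric, then the function
\[
(t_1,\dots,t_n)\mapsto\gamma_n\bigl(\operatorname{diag}(e^{t_1},\dots,e^{t_n})A\bigr)
\]
is log-concave.
\end{Theorem}

It implies that, for symmetric convex sets, correlation has only a second order effect.

\begin{Lemma}\label{lem:two}
Let $S,S'$ be jointly Gaussian standard vectors in $\R^n$ with cross-covariance $\rho\,\mathrm{Id}$, where $|\rho|<1$. If $A$ is convex and symmetric with nonempty interior, then
\[
\Pr(S\in A,\ S'\in A)\le\gamma_n\bigl((1-\rho^2)^{-1/4}A\bigr)^2 .
\]
\end{Lemma}

\begin{proof}
The set $\tilde A=\{(y,z):(y+z)/\sqrt2\in A,\ (y-z)/\sqrt2\in A\}$ is convex and symmetric, and it is invariant under exchanging $y$ and $z$. Let $G,G'$ be independent standard Gaussian vectors and put
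\[
\Psi(a,b)=\log\Pr\bigl((e^aG,e^bG')\in\tilde A\bigr).
\]
By Theorem \ref{thm:B}, $\Psi$ is concave. Also $\Psi(a,b)=\Psi(b,a)$. Therefore
\[
\Psi(a,b)\le\Psi\Bigl(\frac{a+b}2,\frac{a+b}2\Bigr)=2\log\gamma_n\bigl(e^{-(a+b)/2}A\bigr),
\]
where the equality holds because $(G\pm G')/\sqrt2$ are independent. Take $e^a=\sqrt{1+\rho}$ and $e^b=\sqrt{1-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Both $q_k$ and the discrepancy are increasing limits along finite subclasses, so we may assume that $F$ is finite. We may then take the $X_i$ to be standard Gaussian vectors in $\R^n$, and $\|x\|_F=\max_{f\in F}|f(x)|$ to be a nonzero seminorm. Set
\[
\phi(s)=-\log\Pr(\|X_1\|_F\le e^s),\qquad s_k=\log q_k .
\]
The function $\phi$ is strictly decreasing, it is convex by Theorem \ref{thm:B}, and $\phi(s_k)=k\log2$.

The mean of a Gaussian seminorm is at most an absolute constant times its median \cite[Chapter 3]{LT}. Hence
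\begin{equation}\label{eq:markov}
\Pr(\|X_1\|_F>e^{s_1+u})\le Ce^{-u}.
\end{equation}
In particular, $\phi$ decreases from $\log 2$ to $\frac12\log2$ within a bounded distance of $s_1$. By convexity,
\begin{equation}\label{eq:slope}
\phi(s)-\phi(s')\ge c(s'-s)\qquad\text{for }s<s'\le s_1 .
\end{equation}

For $x\in\{-1,1\}^k$, the vector $S_x=k^{-1/2}\sum_ix_iX_i$ is standard Gaussian. The union bound and \eqref{eq:slope} give
\[
\Pr\bigl(\disc(P_\sigma F)\le e^{-u}\sqrt k\,q_k\bigr)\le2^ke^{-\phi(s_k-u)}\le e^{-cu}.
\]
This proves the lower estimate.

For the upper estimate, let $u$ be large, put $s=s_k+u$, and let $Z$ be the number of $x$ with $\|S_x\|_F\le e^s$. We must show that $\Pr(Z>0)\to1$ as $u\to\infty$, uniformly in $F$ and $k$.

If $s_k+u/2>s_1$, then by \eqref{eq:markov} any fixed $x$ succeeds with probability at least $1-Ce^{-u/2}$. Otherwise, \eqref{eq:slope} gives
\[
\Delta:=k\log2-\phi(s)\ge cu/2 .
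\]
Let $-\kappa<0$ be the right derivative of $\phi$ at $s$, and put $\theta=\kappa/k$. By convexity, $u\kappa\le\Delta\le k$, so $\theta\le1/u$. Convexity also gives $\phi(s)-\phi(s+w)\le\kappa w$ for $w\ge0$.

The correlation of $S_x$ and $S_{x'}$ is $\rho=\langle x,x'\rangle/k$. By Lemma \ref{lem:two},
\[
R(\rho):=e^{2\phi(s)}\Pr\bigl(\|S_x\|_F\le e^s,\ \|S_{x'}\|_F\le e^s\bigr)
\le\min\bigl\{e^{\phi(s)},(1-\rho^2)^{-\kappa/2}\bigr\}.
\]
Furthermore, $\E Z^2/(\E Z)^2=\E R(\rho)$, where now $\rho=k^{-1}\sum_i\eps_i$. Put $\eta=\theta^2\le1/4$. We treat the ranges $|\rho|\le1-2\eta$ and $|\rho|>1-2\eta$ separately.

In the first range, the convexity of $t\mapsto-\log(1-t)$ gives $-\log(1-\rho^2)\le4\rho^2\log(1/\eta)$. Hence
\[
R(\rho)\le\exp(ak\rho^2/2),\qquad a=8\theta\log(1/\theta)\le\frac{8\log u}u .
\]
The even moments of $\sqrt k\rho$ are bounded by those of a standard Gaussian variable. This range therefore contributes at most $(1-a)^{-1/2}$.

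The number of sign vectors in the second range is at most $2\exp(k\eta\log(e/\eta))$, and
\[
k\eta\log(e/\eta)=\kappa\theta\log(e/\theta^2)\le2\kappa\le\Delta/2
\qquad\text{for }u\ge4 .
\]
This range contributes at most $2e^{\Delta/2}2^{-k}e^{\phi(s)}=2e^{-\Delta/2}$. Altogether,
\[
\Pr(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}
\ge\Bigl[\Bigl(1-\frac{8\log u}u\Bigr)^{-1/2}+2e^{-cu/4}\Bigr]^{-1},
\]
which tends to $1$ as $u\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} W. Banaszczyk, Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, \emph{Random Structures Algorithms} 12 (1998), 351--360.

\bibitem{BBM} P. L. Bartlett, O. Bousquet and S. Mendelson, Local Rademacher complexities, \emph{Ann. Statist.} 33 (2005), 1497--1537.

\bibitem{Bor} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

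\bibitem{DNTT} D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann, Balancing vectors in any norm, \emph{Proc. FOCS}, 2018.

\bibitem{Gia} A. Giannopoulos, On some vector balancing problems, \emph{Studia Math.} 122 (1997), 225--234.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, arXiv:2609.11189.

\bibitem{KKLO} N. Karmarkar, R. M. Karp, G. S. Lueker and A. M. Odlyzko, Probabilistic analysis of optimum partitioning, \emph{J. Appl. Probab.} 23 (1986), 626--645.

\bibitem{KOWZ} D. Kunisky, T. Oertel, N. Wengiel and P. Zhang, Asymptotic bounds and online algorithms for average-case matrix discrepancy, arXiv:2410.23915.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lei} Y. Lei, Tusn\'ady's problem and online two-sample thinning, arXiv:2611.08455.

\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan, Learning with square loss: localization through offset Rademacher complexity, \emph{Proc. COLT}, 2015.

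\bibitem{Mai} A. Maillard, Average-case matrix discrepancy: satisfiability bounds, arXiv:2410.17887.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Geometric Discrepancy}, Springer, 1999.

\bibitem{M11} S. Mendelson, Discrepancy, chaining and subgaussian processes, \emph{Ann. Probab.} 39 (2011), 985--1026.

\bibitem{M15} S. Mendelson, Learning without concentration, \emph{J. ACM} 62 (2015), Art. 21.

\bibitem{Mou} J. Mourtada, Quantitative characterization of Gaussian small ball probabilities, arXiv:2611.17071.

\bibitem{Oss} M. Ossiander, A central limit theorem under metric entropy with $L_2$ bracketing, \emph{Ann. Probab.} 15 (1987), 897--919.

\bibitem{Tal} M. Talagrand, \emph{The Generic Chaining}, Springer, 2005.

\bibitem{TMR} P. Turner, R. Meka and P. Rigollet, Balancing Gaussian vectors in high dimension, \emph{Proc. COLT}, 2020; arXiv:1910.13972.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

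\end{thebibliography}

\end{document}
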